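\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^{2}_{\mathbb{C}}}
\newcommand{\pd}{\check{\mathbb{P}}^{2}_{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\Tang}{\operatorname{Tang}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mult}{\operatorname{mult}}
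\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[Curvature of planar webs and convex foliations]{Polar part of the curvature of planar webs along a curve and flatness of the dual webs of convex foliations on $\pp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, along an irreducible curve and modulo holomorphic forms, the curvature of any planar web is the sum of the curvatures of its subwebs of constant \textsc{Puiseux} exponent. We also compute the polar part due to all triples of branches that do not share the same leading term. This extends the reduction theorems of \textsc{Bedrouni} to arbitrary webs, without regularity or non-degeneracy assumptions, and gives the optimal bound in his discriminant criterion. We then prove that the dual web of every convex foliation, and of every convex pre-foliation, on $\pp$ is flat, whatever its singularities. More generally, for convex foliations with invariant tangency curves, the curvature of the product of the dual webs is the sum of the traces, under the \textsc{Gauss} maps, of the curvatures of the triples of foliations.
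\end{abstract}

\maketitle

\section*{Introduction}

\noindent A planar $d$-web $\W$ consists, near a generic point, of $d$ pairwise transverse holomorphic foliations. Its curvature $K(\W)$ is a meromorphic $2$-form which can have poles only on the discriminant $\Delta(\W)$, and $\W$ is called flat when $K(\W)\equiv0$. Flat $3$-webs are the locally parallelizable ones \cite{BD28}, and all webs of maximal rank are flat \cite[Theorem~6.3.4]{PP15}. Since $\pp$ carries no nonzero holomorphic $2$-form, proving that a web on $\pp$ is flat amounts to ruling out poles. Criteria for this were given by \textsc{Mar\'in} and \textsc{Pereira} \cite{MP13} and, for smooth webs, by \textsc{Bedrouni} and \textsc{Mar\'in} \cite{BM24}.
\smallskip

\noindent Our starting point is the paper \cite{Bed26} of \textsc{Bedrouni}. It concerns webs $\W=\W_n\boxtimes\W_{d-n}$, where $\W_n$ leaves a curve $C$ totally invariant and $\W_{d-n}$ is transverse to $C$; the web $\W_n$ splits further into a strong part $\W_n^{\rm str}$ and a weak part $\W_n^{\rm wk}$. When $\W_{d-n}$ is regular, \cite[Theorem~3.1]{Bed26} says that $K(\W)-K(\W_n)$ is holomorphic along $C$. When, in addition, $\W_n^{\rm wk}$ satisfies an arithmetic condition called non-degeneracy, \cite[Theorem~3.6]{Bed26} says the same of $K(\W)-K(\W_n^{\rm str})$.
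\smallskip

\noindent First, we prove a statement which needs neither hypothesis. Any web decomposes along $C$ as $\W=\boxtimes_\rho\W^\rho$ according to the exponents $\rho\in[0,1]$ of its branches, and
\[
K(\W)-\sum_\rho K(\W^\rho)\quad\text{is always holomorphic along } C
\]
(Theorem~\ref{thm:local}). The same theorem gives an explicit polar part. This yields a necessary and sufficient condition for holomorphy whenever no three branches have the same leading term; when three do, leading terms no longer determine the answer (Example~\ref{eg:cluster}). For an irreducible $n$-web, $n\geq3$, the bounds $3(n-1)$ and $n(n-1)$ on $\mult(\Delta(\W_n),C)$ in \cite[Corollaries~3.4 and~3.5]{Bed26} are replaced by the optimal bound $gn-1$, where $g$ is the least divisor of $n$ which is at least $3$ (Corollary~\ref{cor:bound}).
\smallskip

\noindent Next, we turn to the dual web $\Leg\F$ of a foliation $\F$ on $\pp$ which is convex, meaning that its inflection divisor is invariant. This web was known to be flat when the inflection divisor is reduced \cite{MP13}, when $\deg\F=3$ \cite{BFM14}, and when $\F$ is homogeneous \cite{BM18}. The reduced and homogeneous cases were extended in \cite{Bed23,Bed24a,Bed24b} to convex pre-foliations, that is, to pairs $\Cc\boxtimes\F$ in which $\Cc$ is an invariant curve. For a general convex pre-foliation, \cite[Theorem~6.1]{Bed24b} leaves open the possibility of poles on the lines dual to certain singular points, including all those with zero linear part. We show that there are none (Corollary~\ref{cor:convex}):
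\begin{center}
{\sl the dual web of every convex pre-foliation on $\pp$ is flat.}
\end{center}

\noindent Finally, this is the case $n=1$ of a formula for products. Following \textsc{Pracias} and \textsc{Falla Luza} \cite{PF24}, \textsc{Bedrouni} considers \emph{reduced} convex foliations $\F_1,\ldots,\F_n$ such that
\begin{itemize}
\item[(\texttt{H1})] each tangency curve $\Tang(\F_a,\F_b)$ consists of common invariant lines;
\item[(\texttt{H2})] no three of the $\F_a$ share a singular point at which they are all non-radial, or all radial of the same order.
\end{itemize}
He proves that $\boxtimes_a\Leg\F_a$ is then flat, and that (\texttt{H1}) alone is not enough \cite[Theorem~5.1 and Example~5.6]{Bed26}. We drop both reducedness and (\texttt{H2}), and allow a common invariant curve $\Cc$. For arbitrary convex foliations with invariant tangency curves we obtain (Theorem~\ref{thm:global})
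\[
K\big(\Leg\Cc\boxtimes\Leg\F_1\boxtimes\cdots\boxtimes\Leg\F_n\big)=\sum_{a<b<c}(\G_a)_*K(\F_a\boxtimes\F_b\boxtimes\F_c),
\]
where $\G_a$ is the \textsc{Gauss} map of $\F_a$. The vanishing of the right-hand side is thus the necessary and sufficient condition that replaces (\texttt{H2}). At a degenerate singularity many branches of the dual web may have the same leading term, so the proof does not use \textsc{Puiseux} expansions. Instead we rewrite the curvature as a sum over \emph{pairs} of branches and evaluate it with \textsc{Grothendieck} residues.

\section{Preliminaries}

\subsection{Webs}
In suitable local coordinates $(z,w)$, a $d$-web $\W$ is given by a monic polynomial equation of degree $d$ in $\frac{\dd w}{\dd z}$ with holomorphic coefficients. Its roots $p_1,\ldots,p_d$, the {\sl slopes}, are generically distinct. The foliations $\dd w=p_i\dd z$ are the {\sl branches} of $\W$, and the divisor of $\prod_{i\neq j}(p_i-p_j)$ is the discriminant $\Delta(\W)$. The web is {\sl regular} if $\Delta(\W)$ is empty. Superposition of webs is written $\boxtimes$. A curve $C$ is {\sl totally invariant} if all the branches are tangent to it at its generic points; $\W$ is {\sl transverse} to $C$ if none is. ``Holomorphic along $C$'' means holomorphic near a generic point of $C$. A general reference is \cite{PP15}.

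\subsection{Curvature and flatness}
Let $X_1,X_2,X_3$ be vector fields defining a $3$-web, $\Omega$ the area form of the chart, and $\Delta_{jk}=\Omega(X_j,X_k)$. The forms $\omega_i=\Delta_{jk}\,\iota_{X_i}\Omega$, with $(i,j,k)$ a cyclic permutation, have sum zero. There is a unique $1$-form $\eta$ with $\dd\omega_i=\eta\wedge\omega_i$ for all $i$, and the {\sl curvature} of the $3$-web is $\dd\eta$. Since $\dd\omega_i=\Div(\Delta_{jk}X_i)\Omega$ and $\eta\wedge\omega_i=\Delta_{jk}\eta(X_i)\Omega$, we have
\begin{equation}\label{eq:eta}
\eta(X_i)=X_i\log\Delta_{jk}+\Div X_i,\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}
In particular $\eta$ does not depend on the order of the three fields.

For three branches of a $d$-web we take $X_i=\partial_z+p_i\partial_w$ and denote this form by $\eta_{ijk}$. Then $K(\W)$ is the sum of the $K_{ijk}=\dd\eta_{ijk}$ over all $3$-element subsets $\{i,j,k\}$. The sum over any family of such subsets which is stable under monodromy is a single-valued meromorphic $2$-form, independent of the coordinates.

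\section{Local study of planar webs near a curve}\label{sec:local}

\subsection{Exponents and clusters}
Let $\W$ be a web on $(\C^2,0)$ and $C$ an irreducible curve. Near a generic point of $C$, take coordinates in which $C=\{w=0\}$ and $\partial_w$ is not tangent to $\W$. The slopes are then holomorphic in $(z,w^{1/N})$ for some $N\geq1$. Orders refer to the variable $w$, and dots stand for terms of higher order. Put $\rho_i=\min(1,\operatorname{ord}p_i)$ and write
\[
p_i=c_i(z)w^{\rho_i}+\cdots,\qquad p_i-p_j=u_{ij}(z)w^{m_{ij}}+\cdots,\qquad u_{ij}\not\equiv0.
\]
The coefficient $c_i$ can vanish identically only if $\rho_i=1$.

\begin{defin}
The number $\rho_i$ is the {\sl exponent} of the $i$-th branch, and $\W^\rho$ is the subweb formed by the branches of exponent $\rho$. A {\sl cluster} is a maximal set of branches having the same pair $(\rho_i,c_i)$. We denote by $K^{\rm cl}(\W)$ the sum of the $K_{ijk}$ over the triples contained in a cluster.
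\end{defin}

\noindent A change of coordinates $z=\varphi(z',w')$, $w=u(z',w')w'$ transforms a slope $p$ into
\[
\frac{p\,\partial_{z'}\varphi-w'\partial_{z'}u}{u+w'\partial_{w'}u-p\,\partial_{w'}\varphi},
\]
so exponents and clusters are intrinsic. The web $\W^0$ is the part of $\W$ transverse to $C$. In the terminology of \cite{Bed26}, $\W^1$ is the strong part and $\boxtimes_{0<\rho<1}\W^\rho$ is the weak part; on the latter, $\rho_i$ is the \textsc{Puiseux} exponent defined there.

\subsection{The functions $R$ and $S$}
Let $\mathcal T$ be the set of triples of branches which have a common exponent $\rho$ but are not contained in a cluster. Label such a triple $\{i,j,k\}$ so that $c_k\neq c_i$ and $c_k\neq c_j$, and put
\[
r_{ijk}=\frac{(m_{ij}-\rho)\,c_k+\varepsilon(\rho)\,\partial_z\log(u_{ij}/u_{jk})}{c_k-c_i},
\qquad
\varepsilon(\rho)=\begin{cases}1&\text{if }\rho=1,\\0&\text{if }\rho<1.\end{cases}
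\]
Lemma~\ref{lem:triple} below shows that $r_{ijk}$ does not depend on the labelling chosen. If $\rho<1$, it vanishes unless $c_i=c_j$. We define
\[
R(z)=\sum_{\mathcal T}r_{ijk},\qquad\qquad S(z)=\sum_{\mathcal T,\ \rho=0}c_i\,r_{ijk}.
\]

\section{Holomorphy of the curvature of planar webs along a curve}

\noindent We keep the notation of \S\ref{sec:local}. Our local result is the following.

\begin{thm}\label{thm:local}
Let $\W$ be any web on $(\C^2,0)$ and $C$ any irreducible curve. The two forms
\[
K(\W)-\sum_\rho K(\W^\rho)
\qquad\text{and}\qquad
K(\W)-K^{\rm cl}(\W)-\Big(\frac{R'(z)}{w}-\frac{S(z)}{w^2}\Big)\dd z\wedge\dd w
\]
are holomorphic along $C$. In particular, if every cluster has at most two branches, then $K(\W)$ is holomorphic along $C$ if and only if $R$ is constant and $S\equiv0$.
\end{thm}

\noindent The proof uses an expansion of $\eta_{ijk}$ in the spirit of \cite[Lemma~2.2]{MP13} and \cite[Lemma~3.2]{Bed26}.

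\begin{lem}\label{lem:triple}
Modulo forms whose coefficients in $\dd z,\dd w$ have order $>-1$, the form $\eta_{ijk}$ equals
\begin{itemize}
\item[(i)] a constant multiple of $\dd w/w$, if $\rho_i,\rho_j,\rho_k$ are not all equal;
\item[(ii)] $(2\rho+r_{ijk})\,\dd w/w$, if $\{i,j,k\}\in\mathcal T$ has exponent $\rho>0$;
\item[(iii)] $r_{ijk}\,(\dd w-c_i\dd z)/w$, if $\{i,j,k\}\in\mathcal T$ has exponent $0$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\eta_{ijk}=A\,\dd z+B\,\dd w$ and $E_i=A+Bp_i$. By (\ref{eq:eta}),
\begin{equation}\label{eq:E}
\begin{aligned}
E_i&=(\partial_z+p_i\partial_w)\log(p_j-p_k)+\partial_wp_i\\
&=\big((m_{jk}+\rho_i)c_i+\varepsilon(\rho_i)\,\partial_z\log u_{jk}\big)w^{\rho_i-1}+\cdots,
\end{aligned}
\end{equation}
and likewise for $E_k$. Moreover $B=(E_i-E_k)/(p_i-p_k)$.

In case (i), label the triple so that $\rho_i<\rho_k$. Then $\rho_i<1$ and $c_i\not\equiv0$, whence $B=(m_{jk}+\rho_i)/w+\cdots$. Consequently $A=E_k-Bp_k$ has order at least $\rho_k-1>-1$.

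In cases (ii) and (iii) we have $m_{jk}=\rho$, so
\[
B=\frac{2\rho c_i-(m_{ij}+\rho)c_k+\varepsilon(\rho)\,\partial_z\log(u_{jk}/u_{ij})}{(c_i-c_k)\,w}+\cdots=\frac{2\rho+r_{ijk}}{w}+\cdots.
\]
Thus $A=E_i-Bp_i$ has order at least $\rho-1$, which proves (ii). If $\rho=0$, then $E_i$ has order $>-1$ by (\ref{eq:E}), and $A=-c_ir_{ijk}/w+\cdots$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\eta_1$ be the sum of the $\eta_{ijk}$ over the triples of case (i), and $\eta_2$ their sum over $\mathcal T$. Then
\[
\dd\eta_1=K(\W)-\sum_\rho K(\W^\rho),\qquad \dd\eta_2=\sum_\rho K(\W^\rho)-K^{\rm cl}(\W).
\]
We use the monodromy around $C$, as in \cite[Proposition~2.6]{MP13}. It preserves the exponents and permutes the clusters, so $\eta_1$ and $\eta_2$ are single-valued. Their expansions contain only integral powers of $w$, and their terms of order $>-1$ are therefore holomorphic. By Lemma~\ref{lem:triple}, there are constants $\lambda_1,\lambda_2$ such that
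\[
\eta_1-\lambda_1\frac{\dd w}{w}\qquad\text{and}\qquad\eta_2-\frac{(\lambda_2+R)\,\dd w-S\,\dd z}{w}
\]
are holomorphic along $C$. It remains to differentiate.
\end{proof}

\begin{cor}\label{cor:split}
Let $\W=\W_n\boxtimes\W_{d-n}$, where $C$ is totally invariant by $\W_n$ and $\W_{d-n}$ is transverse to $C$, not necessarily regular. Then
\[
K(\W)-K(\W_n)-K(\W_{d-n})\qquad\text{and}\qquad K(\W_n)-K(\W_n^{\rm str})-K(\W_n^{\rm wk})
\]
are holomorphic along $C$. If the clusters of $\W_n^{\rm wk}$ have at most two branches, then $K(\W_n^{\rm wk})$ has at most a simple pole along $C$, and it is holomorphic if and only if the function
\begin{equation}\label{eq:Rweak}
\sum_{\{i,j\}\ \text{cluster of}\ \W_n^{\rm wk}}(m_{ij}-\rho_i)\sum_{\substack{k\neq i,j\\ \rho_k=\rho_i}}\frac{c_k}{c_k-c_i}
\end{equation}
is constant.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:local} to $\W$, $\W_n$ and $\W_n^{\rm wk}$. For the last web, $S\equiv0$ and $R$ is given by (\ref{eq:Rweak}).
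\end{proof}

\begin{rem}
Suppose that $\W_n^{\rm wk}$ is non-degenerate in the sense of \cite[Definition~2.4]{Bed26}. Then each nonempty $\W^\rho$, $0<\rho<1$, consists either of one irreducible component with clusters of size at most two, or of two components each having clusters of size one. So its clusters have at most two branches, and if one of them has two, all the ratios $c_k/c_i$ in $\W^\rho$ are roots of unity. Hence (\ref{eq:Rweak}) is constant, and Corollary~\ref{cor:split} contains Theorem~3.1, Proposition~3.3 and Theorem~3.6 of \cite{Bed26}. Note that (\ref{eq:Rweak}) is also zero whenever the leading terms are pairwise distinct, however many components share an exponent.
\end{rem}

\begin{cor}\label{cor:bound}
Let $n\geq3$ and let $g$ be the least divisor of $n$ with $g\geq3$. Let $\W_n$ be an $n$-web which is irreducible near a generic point of a totally invariant curve $C$, and let $\W_{d-n}$ be regular and transverse to $C$. If
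\[
\mult(\Delta(\W_n),C)<gn-1,
\]
then $K(\W_n\boxtimes\W_{d-n})$ is holomorphic along $C$. The bound is optimal for every $n$.
\end{cor}

\begin{proof}
The branches of $\W_n$ are conjugate series in $w^{1/n}$. They have a common exponent $\kappa/n$, with $1\leq\kappa\leq n$, and $c_j=\zeta^{j\kappa}c$, where $\zeta=\exp(2\mathrm i\pi/n)$. Each cluster thus has $e=\gcd(n,\kappa)$ branches. We have $m_{ij}\geq\kappa/n$ for all pairs and $m_{ij}\geq(\kappa+1)/n$ inside a cluster, so
\[
\mult(\Delta(\W_n),C)=\sum_{i\neq j}m_{ij}\geq(n-1)\kappa+e-1\geq en-1.
\]
The hypothesis gives $e<g$, hence $e\leq2$ and $\kappa<n$. The ratios $c_k/c_i$ are constant, and Corollary~\ref{cor:split} applies. Optimality is shown in Example~\ref{eg:sharp}.
\end{proof}

\section{Examples}

\begin{eg}
The web of \cite[Example~4.3]{Bed26} has slopes $\pm w^{1/2}$, $\pm(w+w^2)^{1/2}$ and $\pm zw^{1/2}$. There are two clusters of size two, both with $m_{ij}-\rho=1$, and (\ref{eq:Rweak}) equals $2+\frac{4z^2}{z^2-1}$. The polar part of the curvature is therefore $-\frac{8z}{(z^2-1)^2}\frac{\dd z\wedge\dd w}{w}$. Setting $w=y^2$ gives the value computed there.
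\end{eg}

\begin{eg}\label{eg:sharp}
With $n,g,\zeta$ as above, put $t=w^{1/n}$, $t_j=\zeta^jt$ and
\[
p_j=t_j^{\,g}+t_j^{\,g+1}+z\,t_j^{\,g+2},\qquad j=1,\ldots,n.
\]
These are the slopes of an irreducible $n$-web $\W_n$ whose discriminant has multiplicity $gn-1$ along $\{w=0\}$. Here $R$ is constant and $S\equiv0$. If $i,j,k$ lie in one cluster, then $t_i^{\,g}=t_j^{\,g}=t_k^{\,g}=:\gamma$, and the first line of (\ref{eq:E}) gives
\[
E_i=t_j+t_k+\frac{\gamma}{nw}\Big(2g+1+(2g+2)t_i+z(t_j+t_k)\Big)+O(t^{\,g+2-n}).
\]
Up to terms of order $>-1$, it follows that $B=\frac{2g+2-z}{nw}-\frac1\gamma$ and $A=0$. The term $1/\gamma$ equals $1/w$ if $g=n$, and has order $>-1$ otherwise. There are $\frac ng\binom g3$ such triples, so $K(\W_n)$ has the nonzero polar part $-\frac1g\binom g3\frac{\dd z\wedge\dd w}{w}$.
\end{eg}

\begin{eg}\label{eg:cluster}
Let $m\geq2$, let $f$ be holomorphic with $f(z,0)\equiv0$, and put $h=\mathrm e^f/(1+\mathrm e^f)$. The slopes $0$, $w^m$, $hw^m$ form one cluster, and their data $\rho_i,c_i,m_{ij},u_{ij}$ do not depend on $f$. From (\ref{eq:E}),
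\[
A=\partial_z\log(1-h),\qquad B=\frac{\partial_zf}{w^m}+\frac{2m}{w}+\partial_w\log h.
\]
The curvature has the same polar part as $w^{-m}\partial_z^2f\,\dd z\wedge\dd w$, which is an arbitrary polar part of order less than $m$. So the polar part of $K^{\rm cl}$ cannot be expressed in terms of those data.
\end{eg}

\section{Flatness of dual webs of convex foliations on $\pp$}

\subsection{Inflection divisor, Gauss map and dual web}
Let $\F$ be a foliation of degree $d\geq1$ on $\pp$. In an affine chart it is given by a vector field $Z=P\partial_x+Q\partial_y$ with $P,Q\in\C[x,y]$ coprime. A curve $\{D=0\}$, reduced or not, is invariant exactly when its {\sl cofactor} $Z(D)/D$ is a polynomial. The {\sl inflection divisor} $\mathrm I_\F$ has affine equation
\[
I=PZ(Q)-QZ(P).
\]
It has degree $3d$ and contains every invariant line \cite{Per01}. The foliation is {\sl convex} if $\mathrm I_\F$ is invariant, and {\sl reduced convex} if $\mathrm I_\F$ is moreover reduced. The tangency divisor $\Tang(\F_a,\F_b)$ of two distinct foliations has affine equation $P_aQ_b-P_bQ_a$.

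The {\sl \textsc{Gauss} map} $\G\colon\pp\dashrightarrow\pd$ sends a point to the tangent line of the leaf through it. A generic line has $d$ preimages, its points of tangency with $\F$. The {\sl trace} $\G_*\beta$ of a rational differential form $\beta$ is the sum of the pull-backs of $\beta$ by the $d$ local inverses of $\G$. It is a rational form on $\pd$, and $\G_*$ commutes with $\dd$.

Let $(p,q)$ be the coordinates of the line $\{y=px-q\}$. The {\sl dual web} $\Leg\F$ is the $d$-web on $\pd$ whose slopes $x=\frac{\dd q}{\dd p}$ are the roots of $(Q-pP)(x,px-q)$, \emph{see}~\cite{MP13}. For a reduced curve $\Cc=\{F_0=0\}$, the slopes of $\Leg\Cc$ are the roots of $F_0(x,px-q)$.

\subsection{Curvature of a product of dual webs}
This subsection is devoted to the following theorem.

\begin{thm}\label{thm:global}
Let $\F_1,\ldots,\F_n$, $n\geq1$, be distinct convex foliations of positive degree on $\pp$, with \textsc{Gauss} maps $\G_1,\ldots,\G_n$. Assume that $\Tang(\F_a,\F_b)$ is invariant by $\F_a$ and $\F_b$ for all $a\neq b$. Let $\Cc$ be a reduced curve, possibly empty, invariant by all the $\F_a$. Then the web $\W=\Leg\Cc\boxtimes\Leg\F_1\boxtimes\cdots\boxtimes\Leg\F_n$ has curvature
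\begin{equation}\label{eq:main}
K(\W)=\sum_{1\leq a<b<c\leq n}(\G_a)_*K(\F_a\boxtimes\F_b\boxtimes\F_c).
\end{equation}
Each term is unchanged if $\G_a$ is replaced by $\G_b$ or $\G_c$.
\end{thm}

\noindent For $n\leq2$ the sum is empty, which gives the following.

\begin{cor}\label{cor:convex}
Let $\F$ be any convex foliation of positive degree on $\pp$. Then $\Leg\F$ is flat, and so is $\Leg\Cc\boxtimes\Leg\F$ for every reduced invariant curve $\Cc$. The same holds for the product of the dual webs of two convex foliations with invariant tangency curve, together with any reduced common invariant curve.
\end{cor}

\noindent We first fix notation and prove four lemmas. Let $\ell_0$ be a line invariant by none of the $\F_a$; this excludes finitely many lines. Choose affine coordinates in which $\ell_0=\{y=0\}$ and the point at infinity of $\ell_0$ is neither a point of $\Cc$, nor a singular point of some $\F_a$, nor a point where some $\F_a$ is tangent to $\ell_0$.

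Let $Z_a=P_a\partial_x+Q_a\partial_y$ define $\F_a$, and put $\delta_a=\Div Z_a$ and $F_a=Q_a-pP_a$. Let $F_0$ be a reduced equation of $\Cc$. A prime denotes differentiation along the line $(p,q)$:
\[
g'=\partial_xg+p\,\partial_yg.
\]
After the substitution $y=px-q$, each $F_a$ is a polynomial in $x$ of degree $d_a$, where $d_0=\deg\Cc$ and $d_a=\deg\F_a$ for $a\geq1$. By the choice of chart, its leading coefficient $e_a(p,q)$ does not vanish on a small neighborhood $U$ of $(p,q)=(0,0)$. Denote its roots by $x_i$, $i\in J_a$, with disjoint index sets $J_0,\ldots,J_n$, and put
\[
M_i=(x_i,px_i-q),\qquad X_i=\partial_p+x_i\partial_q,\qquad\alpha_i=\dd q-x_i\dd p,\qquad\sigma_i=\partial_qx_i.
\]
In any expression attached to the index $i$, functions of $(x,y)$ are evaluated at $M_i$.

For $i\in J_a$, let $\Phi_{ia}=F_a'(M_i)$, and let $\Phi_{ib}=F_b(M_i)$ if $b\neq a$. For $a\geq1$ define
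\[
(D_{ab},\nu_{ab})=\begin{cases}
(F_0,\ 0)&\text{if }b=0,\\
(P_aZ_a(Q_a)-Q_aZ_a(P_a),\ 2)&\text{if }b=a,\\
(P_aQ_b-P_bQ_a,\ 1)&\text{otherwise.}
\end{cases}
\]
The hypotheses of the theorem enter through a single fact: {\sl all the cofactors $\kappa_{ab}=Z_a(D_{ab})/D_{ab}$ are polynomials.}

\begin{lem}\label{lem:identities}
Let $a\geq1$, $i\in J_a$ and $0\leq b\leq n$. For generic $(p,q)$ and any rational function $g(x,y)$,
\begin{gather}
X_i\big(g(M_i)\big)=\frac{Z_a(g)}{F_a'},\qquad\sigma_i=\frac{\delta_a-P_a'}{F_a'},\qquad
X_i\log\Phi_{ib}=\nu_{ab}\,\sigma_i+\frac{\kappa_{ab}-\nu_{ab}\,\delta_a}{F_a'},\label{eq:first}\\
\frac{P_aF_a''}{F_a'}=\kappa_{aa}-\delta_a,\qquad\qquad
\frac{P_aF_b'-P_bF_a'}{F_b}=\kappa_{ab}-P_a'\quad(b\neq0,a).\label{eq:second}
\end{gather}
For $i\in J_0$ and all $b$, we have $X_i\log\Phi_{ib}=\sigma_i=\partial_yF_0/F_0'$.
\end{lem}

\begin{proof}
We omit the index $a$ on $Z,P,Q,F,\delta$. Treating $p$ as a constant, we have $Z(g)=Pg'+F\partial_yg$ and $\delta=P'+\partial_yF$. Hence, identically in $(x,y)$,
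\begin{equation}\label{eq:D}
\begin{aligned}
D_{aa}&=PZ(F)-FZ(P)=P^2F'+F\,(P\partial_yF-PP'-F\partial_yP),\\
D_{ab}&=PF_b-P_bF\qquad(b\neq0,a).
\end{aligned}
\end{equation}
Since $F(M_i)=0$, we get $Z(g)=Pg'$ and $\Phi_{ib}=D_{ab}/P^{\nu_{ab}}$ at $M_i$, for all $b$. The tangency points of a generic line avoid any given curve, so $P(M_i)$ and $\Phi_{ib}$ are generically nonzero. In particular $\W$ is indeed a web.

Applying $X_i$ and $\partial_q$ to the equation $F(M_i)=0$ gives $X_ix_i=P/F'$ and $\sigma_i=\partial_yF/F'$. Also $X_i(px_i-q)=pX_ix_i=Q/F'$. This proves the first two formulas of (\ref{eq:first}). The third follows from $X_i\log\Phi_{ib}=(\kappa_{ab}-\nu_{ab}P')/F'$.

Differentiating (\ref{eq:D}) along the line, we find at $M_i$
\[
D_{aa}'=P^2F''+PF'\delta,\qquad D_{ab}'=P'F_b+PF_b'-P_bF'.
\]
Since $\kappa_{ab}=PD_{ab}'/D_{ab}$ at $M_i$, this is (\ref{eq:second}).

If $i\in J_0$, the equation $F_0(M_i)=0$ gives $\sigma_i=\partial_yF_0/F_0'$ and shows that $M_i$ is constant along $X_i$. Therefore $X_i\Phi_{i0}=\partial_yF_0$, and $X_i\Phi_{ib}=-P_b$ for $b\geq1$. Finally $0=Z_b(F_0)=P_bF_0'+F_b\partial_yF_0$ at $M_i$, so $-P_b/F_b=\sigma_i$.
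\end{proof}

\noindent For meromorphic $1$-forms on $U$, we write $\gamma_1\sim\gamma_2$ if $\dd\gamma_1-\dd\gamma_2$ is holomorphic near $(0,0)$. We will often use the following remark, which is proved by integrating over a large circle.
\begin{itemize}
\item[($*$)] {\sl If $G,H\in\mathcal O(U)[x]$ and the leading coefficient of $H$ is a unit, then the sum of the residues of $G\,\dd x/H$ at the roots of $H$ is holomorphic on $U$. In particular $\sum_{i\in J_a}G(x_i)/F_a'$ is holomorphic.}
\end{itemize}
The next lemma is the key step. The sum in it has the extra denominator $P_a$ and may have poles, but its differential does not.

\begin{lem}\label{lem:key}
For $a\geq1$ and $h\in\C[x,y]$, we have
\[
T_a(h):=\sum_{i\in J_a}\frac{h}{P_aF_a'}\,\alpha_i\ \sim\ 0.
\]
\end{lem}

\begin{proof}
Write $\Res_s[g\,;H_1,H_2]$ for the \textsc{Grothendieck} residue of $g\,\dd x\wedge\dd y/(H_1H_2)$ at an isolated common zero $s$ of $H_1,H_2$. We use the following properties \cite[Chapter~5, \S1]{GH78}.
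\begin{enumerate}
\item It is linear in $g$ and vanishes on the ideal $(H_1,H_2)$, so it depends only on a finite jet of $g$ at $s$.
\item At a simple zero, it is $g(s)$ divided by the Jacobian of $(H_1,H_2)$.
\item It is unchanged if the vector $(H_1,H_2)$ is multiplied by an invertible holomorphic matrix and $g$ by the determinant of that matrix.
\item If the data depend holomorphically on parameters, so does the sum of the residues in a ball, as long as no common zero lies on its boundary.
\end{enumerate}

We omit the index $a$ and put $\ell=y-px+q$. Consider the pair $(F,P\ell)$ of functions of the independent variables $(x,y)$. For $(p,q)=(0,0)$ it is $(Q,Py)$, which has finitely many common zeros because $\ell_0$ is not invariant. Surround those lying on $\ell_0$ by small disjoint balls, with union $V$. For $g\in\C[x,y]$, the sum of the residues $\Res[g\,;F,P\ell]$ in $V$ is holomorphic near $(0,0)$, by (4).

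For small generic $(p,q)$, the common zeros in $V$ are the points $M_i$ and the singular points $s$ of $\F_a$ on $\ell_0$. At $M_i$ the Jacobian is $PF'$, so the residue is $g/(PF')$. At $s$ the function $\ell$ is a unit and
\[
\begin{pmatrix}F\\P\ell\end{pmatrix}=\begin{pmatrix}1&-p\\0&\ell\end{pmatrix}\begin{pmatrix}Q\\P\end{pmatrix},
\]
so the residue is $\Res_s[g/\ell\,;Q,P]$, by (3). Taking $g=h$ and $g=xh$, we see that
\[
T_a(h)+\sum_s\Res_s\Big[h\,\frac{\dd q-x\,\dd p}{y-px+q}\,;Q,P\Big]
\]
is holomorphic near $(0,0)$.

By (1), the map $g\mapsto\Res_s[hg\,;Q,P]$ is a finite linear combination of partial derivatives in $(x,y)$ at $s$, with coefficients independent of $(p,q)$. It therefore commutes with the exterior derivative in $(p,q)$. The form $(\dd q-x\,\dd p)/\ell$ is the differential of $\log\ell$ in $(p,q)$, so each term of the sum over $s$ is closed.
\end{proof}

\noindent Given functions $\xi_i$ attached to the branches, let $\theta_{ij}(\xi)$ be the $1$-form which takes the value $\xi_i$ on $X_i$ and $\xi_j$ on $X_j$. Explicitly,
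\begin{equation}\label{eq:theta}
\theta_{ij}(\xi)=\xi_i\Big(\frac{\alpha_i}{x_i-x_j}+\dd p\Big)+\xi_j\Big(\frac{\alpha_j}{x_j-x_i}+\dd p\Big).
\end{equation}
Let $\Theta_{ab}(\xi)$ be the sum of the $\theta_{ij}(\xi)$ over the $2$-element sets $\{i,j\}$ with $i\in J_a$, $j\in J_b$. Similarly, let $K^{abc}$ be the sum of the $K_{ijk}$ over the $3$-element sets $\{i,j,k\}$ with $i\in J_a$, $j\in J_b$, $k\in J_c$. Each $K^{abc}$ is a rational $2$-form on $\pd$, independent of the chart and symmetric in $a,b,c$, and
\[
K(\W)=\sum_{0\leq a\leq b\leq c\leq n}K^{abc}.
\]
This grouping of the triples is also used in \cite{Bed24a,PF24}. We now pass from triples to pairs.

\begin{lem}\label{lem:pairs}
Put $(\mu,N)=(1,d_c)$ if $c\notin\{a,b\}$, and $(\mu,N)=(3,d_c-2)$ if $a=b=c$. In both cases
\[
\mu K^{abc}=\dd\,\Theta_{ab}(\xi),\qquad\text{where}\quad\xi_i=N\sigma_i-X_i\log\Phi_{ic}.
\]
\end{lem}

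\begin{proof}
By (\ref{eq:eta}), the primitive $\eta_{ijk}-\dd\log\big((x_i-x_k)(x_j-x_k)\big)$ of $K_{ijk}$ takes the value $\sigma_l-X_l\log(x_l-x_k)$ on $X_l$, for $l=i,j$. Sum over $k\in J_c\setminus\{i,j\}$, using $\Phi_{lc}=e_c\prod_{k\in J_c\setminus\{l\}}(x_l-x_k)$. The result is $\theta_{ij}(\xi)+\dd\log e_c$ in the first case and $\theta_{ij}(\xi)+\dd\log\big(e_c(x_i-x_j)\big)$ in the second. Now differentiate and sum over the pairs $\{i,j\}$; each triple occurs $\mu$ times.
\end{proof}

\begin{lem}\label{lem:Theta}
The following relations hold.
\begin{itemize}
\item[(i)] If $a,b\geq1$ or $a=b=0$, then $\Theta_{ab}(\sigma)\sim0$.
\item[(ii)] If $a\geq1$ and $h\in\C[x,y]$, then $\Theta_{aa}(h/F_a')\sim0$.
\item[(iii)] Let $a,b\geq1$ be distinct, and let $\beta$ be a rational $1$-form such that $h_a=\beta(Z_a)$ and $h_b=\beta(Z_b)$ are polynomials. If $\xi$ equals $h_a/F_a'$ on $J_a$ and $h_b/F_b'$ on $J_b$, then $\Theta_{ab}(\xi)\sim(\G_a)_*\beta$.
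\end{itemize}
\end{lem}

\begin{proof}
(i) Evaluating on $\partial_q$ and on $X_i$ shows that
\[
\theta_{ij}(\sigma)=\dd\log(x_i-x_j)+\big(\sigma_i-X_i\log(x_i-x_j)\big)\dd p.
\]
Sum over the ordered pairs $(i,j)\in J_a\times J_b$ with $i\neq j$. The left side gives $\Theta_{ab}(\sigma)$, doubled if $a=b$. The right side gives a closed form plus
\[
\sum_{i\in J_a}\Big(\#(J_b\setminus\{i\})\,\sigma_i-X_i\log\Phi_{ib}+X_i\log e_b\Big)\dd p.
\]
By Lemma~\ref{lem:identities}, the summand is $G(x_i)/F_a'$ for some $G\in\mathcal O(U)[x]$, so ($*$) applies.

(ii) We have $\sum_{j\in J_a\setminus\{i\}}(x_i-x_j)^{-1}=F_a''/(2F_a')$. By (\ref{eq:theta}), (\ref{eq:second}), ($*$) and Lemma~\ref{lem:key},
\[
\Theta_{aa}(h/F_a')=\sum_{i\in J_a}\frac h{F_a'}\Big(\frac{F_a''}{2F_a'}\alpha_i+(d_a-1)\dd p\Big)\sim\frac12T_a\big(h(\kappa_{aa}-\delta_a)\big)\sim0.
\]

(iii) By (\ref{eq:theta}) and ($*$),
\[
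\Theta_{ab}(\xi)\sim\sum_{i\in J_a}\frac{h_aF_b'}{F_a'F_b}\alpha_i+\sum_{j\in J_b}\frac{h_bF_a'}{F_b'F_a}\alpha_j
\sim\sum_{i\in J_a}\Big(\frac{h_aF_b'}{F_a'F_b}-\frac{h_b}{F_b}\Big)\alpha_i.
\]
The second step is ($*$) with $H=F_aF_b$ and $G=h_bF_a'$ or $G=xh_bF_a'$. Write $\beta=u\,\dd x+v\,\dd y$. At $M_i$ we have $h_a=(u+pv)P_a$ and $h_b=(u+pv)P_b+vF_b$. By (\ref{eq:second}) and (\ref{eq:first}), the last coefficient of $\alpha_i$ is
\[
(u+pv)\frac{\kappa_{ab}-P_a'}{F_a'}-v=\frac{h_a(\kappa_{ab}-\delta_a)}{P_aF_a'}+(u+pv)\sigma_i-v.
\]
On the other hand, the maps $M_i$, $i\in J_a$, are the local inverses of $\G_a$. Evaluating $M_i^*\beta$ on $\partial_q$ and on $X_i$ gives
\begin{equation}\label{eq:trace}
(\G_a)_*\beta=\sum_{i\in J_a}\big((u+pv)\sigma_i-v\big)\alpha_i+\sum_{i\in J_a}\frac{h_a}{F_a'}\,\dd p,
\end{equation}
and the last sum is holomorphic. Hence $\Theta_{ab}(\xi)\sim T_a\big(h_a(\kappa_{ab}-\delta_a)\big)+(\G_a)_*\beta$, and Lemma~\ref{lem:key} finishes the proof.
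\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Up to permutation, every triple $(a,b,c)$ of indices in $\{0,\ldots,n\}$ falls into one of four cases. In each of them Lemma~\ref{lem:pairs} applies, and we compute its functions $\xi_i$ by Lemma~\ref{lem:identities}.

\textbf{\textit{1.}} If $a=b=0$, then $\xi=(N-1)\sigma$. So $\Theta_{00}(\xi)\sim0$ by Lemma~\ref{lem:Theta}~(i).

\textbf{\textit{2.}} If $a=b\geq1$, then $\xi=(N-\nu_{ac})\sigma+(\nu_{ac}\delta_a-\kappa_{ac})/F_a'$. So $\Theta_{aa}(\xi)\sim0$ by (i) and (ii).

\textbf{\textit{3.}} If $a,b\geq1$ are distinct and $c=0$, then $\xi-N\sigma$ has the form of (iii) with $\beta=-\dd F_0/F_0$. This form is closed, so $\Theta_{ab}(\xi)\sim0$.

\textbf{\textit{4.}} If $a,b,c\geq1$ are distinct, let $\eta$ be the form (\ref{eq:eta}) of the fields $Z_a,Z_b,Z_c$, and put $\beta=\eta-\dd\log(D_{ac}D_{bc})$. Then
\begin{equation}\label{eq:beta}
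\beta(Z_a)=\delta_a-\kappa_{ac},\qquad\beta(Z_b)=\delta_b-\kappa_{bc},\qquad\dd\beta=K(\F_a\boxtimes\F_b\boxtimes\F_c).
\end{equation}
Thus $\xi-(N-1)\sigma$ has the form of (iii) for this $\beta$, and $\Theta_{ab}(\xi)\sim(\G_a)_*\beta$.

Consider the rational $2$-form $K^{abc}$ in the first three cases, and $K^{abc}-(\G_a)_*K(\F_a\boxtimes\F_b\boxtimes\F_c)$ in the fourth. We have shown that it is holomorphic near the point of $\pd$ dual to $\ell_0$. It does not depend on the chart, and only finitely many lines $\ell_0$ were excluded. It is therefore holomorphic on $\pd$, hence zero. Summing gives (\ref{eq:main}), and the last assertion follows from the symmetry of $K^{abc}$.
\end{proof}

\subsection{Flatness of products of three or more dual webs}
The traces in (\ref{eq:main}) often vanish for a reason which can be read off from the tangency divisors. Let $\Gamma_{abc}$ be the greatest common divisor of $\Tang(\F_a,\F_b)$, $\Tang(\F_a,\F_c)$ and $\Tang(\F_b,\F_c)$.

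\begin{cor}\label{cor:gcd}
In the setting of Theorem~\ref{thm:global}, suppose that for every triple $a<b<c$ one of the following holds:
\begin{itemize}
\item[(i)] the $3$-web $\F_a\boxtimes\F_b\boxtimes\F_c$ is flat;
\item[(ii)] $\Gamma_{abc}\leq\mathrm I_{\F}$ as divisors, for some $\F\in\{\F_a,\F_b,\F_c\}$.
\end{itemize}
Then $\W$ is flat. In particular, $\W$ is flat if all the tangency divisors are reduced unions of invariant lines.
\end{cor}

\begin{proof}
In case (i) the corresponding term of (\ref{eq:main}) is zero. In case (ii) we may assume by symmetry that $\F=\F_a$. Work in a chart adapted to $\ell_0$ as above, omit the index $a$, and put $I=D_{aa}$. With $\eta$ as in case \textbf{\textit{4}}, let
\[
\beta=\eta-\dd\log(D_{ab}D_{ac}D_{bc})=u\,\dd x+v\,\dd y.
\]
Then $h=\beta(Z)=\delta-\kappa_{ab}-\kappa_{ac}$ is a polynomial, and so are $\beta(Z_b)$ and $\beta(Z_c)$. By \textsc{Cramer}'s rule, the denominators of $u$ and $v$ divide $D_{ab}$, $D_{ac}$ and $D_{bc}$, so they divide $I$. The function $g=uZ(P)+vZ(Q)$ satisfies
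\[
Pg=hZ(P)+vI,\qquad Qg=hZ(Q)-uI.
\]
As $P$ and $Q$ are coprime, $g$ is a polynomial. At $M_i$ the first identity reads $g=hP'+vPF'$, so
\[
(u+pv)\sigma_i-v=\frac{h(\delta-P')-vPF'}{PF'}=\frac{h\delta-g}{PF'}.
\]
By (\ref{eq:trace}) and Lemma~\ref{lem:key}, $(\G_a)_*\beta\sim T_a(h\delta-g)\sim0$. Letting $\ell_0$ vary as before, we conclude that $(\G_a)_*K(\F_a\boxtimes\F_b\boxtimes\F_c)=0$.
\end{proof}

\begin{rem}
Corollary~\ref{cor:gcd} contains \cite[Theorem~5.1]{Bed26}. Indeed, let the $\F_a$ be reduced convex and satisfy (\texttt{H1}). Suppose that $\Gamma_{abc}$ has a multiple component $L=\{y=0\}$, in a chart containing all the singular points on $L$. Then the three quotients $Q/P$ have the same expansion $\lambda(x)y+O(y^2)$. The singularities of a reduced convex foliation are non-degenerate \cite[Lemma~6.8]{BM18}. Hence, for each of the three foliations, the singular points on $L$ are the poles of $\lambda$, and there are $d_a+1\geq2$ of them. The residues of $\lambda$ are the \textsc{Camacho}--\textsc{Sad} indices. Their sum is $L\cdot L=1$ \cite{CS82}, while a radial point has index $1$. Some point of $L$ is thus a non-radial singularity of all three foliations, and (\texttt{H2}) fails. So (\texttt{H2}) forces $\Gamma_{abc}$ to be reduced, which implies (ii).
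\end{rem}

\begin{eg}
The three reduced convex foliations of \cite[Example~5.6]{Bed26} are given by
\begin{gather*}
Z_1=x(1-x)\partial_x-y(1-y)\partial_y,\qquad Z_2=x(1-x)\partial_x-y(1+y)\partial_y,\\
Z_3=(1-x)(x-2y)\partial_x-y(1-y)\partial_y.
\end{gather*}
Here $D_{12}$, $D_{13}$ and $D_{23}$ are the products of $2y^2(x-1)$ by $x$, $1-y$ and $1-x+y$ respectively. Condition (ii) fails only because $\{y=0\}$ occurs twice in $\Gamma_{123}$. Formula (\ref{eq:beta}) gives $\beta(Z_1)=2-x-y$ and $\beta(Z_2)=2+y$, whence
\[
K(\F_1\boxtimes\F_2\boxtimes\F_3)=\frac{x-2}{2y^2(1-x)}\,\dd x\wedge\dd y.
\]
Since $M_i^*(\dd x\wedge\dd y)=-(P_1/F_1')\,\dd p\wedge\dd q$ for $i\in J_1$, Theorem~\ref{thm:global} and the residue theorem yield
\[
K(\W)=\Big(\Res_{x=q/p}\frac{x(x-2)\,\dd x}{2(px-q)^2F_1}\Big)\dd p\wedge\dd q=-\frac{\dd p\wedge\dd q}{pq(p-q)}.
\]
This agrees with the polar part $-\dd p\wedge\dd q/(p^2q)$ along $\{q=0\}$ found in \cite{Bed26}. It also shows that the bound in (ii) cannot be relaxed by a single line.
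\end{eg}

\begin{eg}
For $d\geq2$ and $t\in\C^*$, the vector field
\[
Z_t=(x^d-x)\partial_x+(ty^d-y)\partial_y
\]
defines a foliation $\F_t$ linearly conjugate to the \textsc{Fermat} foliation of degree $d$, which is reduced convex \cite[\S5]{MP13}. The tangency divisor of two of these foliations consists of the line at infinity and $\{(x^d-x)y^d=0\}$, so it is invariant. Every triple violates (\texttt{H2}) at the origin, and also violates (ii). However, (\ref{eq:beta}) gives $\beta=(d-1)\dd x/(x^d-x)$, which is closed, so (i) holds. Therefore $\Leg\F_{t_1}\boxtimes\cdots\boxtimes\Leg\F_{t_n}$ is flat for every $n$ and all distinct $t_1,\ldots,t_n\in\C^*$.
\end{eg}

\end{document}
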